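\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\QR}{\textsc{Quadratic Ranking}}
\newcommand{\HR}{\textsc{Harmonic Ranking}}

\title{Edge-weighted Oblivious Matching by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that edge-weighted Oblivious Bipartite Matching has a $\frac23$-competitive algorithm. This recovers the $0.659$ ratio of Huang, Sun, Wu, and Zhao (FOCS 2025), whose proof takes a day of computation. The later $0.698$ ratio of Peng and Tang (2026) also relies on a computer. Our proof does not. The algorithm is Peng and Tang's Harmonic Ranking with a linear score, and its analysis needs two standard facts about greedy matching, one pointwise inequality, and an elementary integral.

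The same argument, together with the signs of nine explicit quadratic polynomials, proves the theorem of Huang et al.\ for their own algorithm: Quadratic Ranking is $0.659$-competitive for suitable step functions.
\end{abstract}

\section{Introduction}

In some matching markets, such as kidney exchange, testing whether two parties are compatible commits them to each other if the test succeeds. The value of each pair is known, and the only decision is the order of the tests. Testing the most valuable pairs first secures half of the optimum. How much more can randomization secure, and how hard is that to prove?

In \emph{Query-Commit Matching}, the edges are present independently with known probabilities. On weighted bipartite graphs, Gamlath, Kale, and Svensson \cite{GKS19} obtained the ratio $1-\frac1e$, and later work raised it to $0.641$ \cite{DF23,CHLT25}.

In \emph{Oblivious Matching}, an adversary fixes the edges and the algorithm is told nothing about them. Tang, Wu, and Zhang \cite{TWZ23} obtained $1-\frac1e$ on weighted bipartite graphs in this harder model. Huang, Sun, Wu, and Zhao \cite{HSWZ25} then reached $0.659$ with \QR. Their proof describes each edge by two monotone threshold curves, and searches through the pairs of curves on a $13$-step grid, which takes about a day. Their analytical argument stops at $0.6324$. Recently, Peng and Tang \cite{PT26} reached $0.698$ with \HR. They turn the search over curves into a minimum-cut problem, and certify a numerically chosen $240$-step function by computing a maximum flow. We know of no earlier proof of the ratio $0.659$ that can be checked without a computer.

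\subsection{Our Contributions}

We give such a proof, and it yields a slightly larger constant.

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
\textbf{Main Theorem.} The algorithm below is $\frac23$-competitive for Oblivious Bipartite Matching. With its ranks rounded to $11$ bits, it runs in polynomial time and is $0.66$-competitive.\\[1.5ex]
\textbf{Corollary.} The same ratios hold for Query-Commit Bipartite Matching under any joint distribution of the edges.
\end{tcolorbox}

\begin{tcolorbox}[title={\HR{} with a linear score}]
\begin{itemize}
\item Give the vertices independent uniform ranks $x_v\in(0,1]$.
\item Query the pairs $(u,v)$ from the largest to the smallest value of $\dfrac{x_ux_v}{x_u+x_v}\cdot w_{uv}$.
\end{itemize}
\end{tcolorbox}

The difficulty in the earlier analyses is that the expected gain of an edge depends on two unknown functions, one for each endpoint, and they interact. Our new ingredient is a pointwise inequality that separates them (Lemma~\ref{lem:separation}). It involves an auxiliary function $m$, which we call a \emph{certificate}, and it leaves only an inequality in two real variables. For the algorithm above, the certificate is
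\[
m(x,y)=(1-y)\cdot\mathbf 1[x+y>1],
\]
and the ratio is $1-2\iint m=\frac23$. There is no optimization over curves, and we never need to know how the matching changes when a rank moves.

The formal version of the main theorem in \cite{HSWZ25} names the algorithm: \QR{} is $0.659$-competitive for some step functions. A second certificate proves this version too (Theorem~\ref{thm:quadratic}). The proof of the Main Theorem above does not depend on it, and is complete at the end of Section~\ref{sec:harmonic}.

\begin{table}[ht]
\centering
\caption{Ratios above $1-\frac1e$ for edge-weighted Oblivious Bipartite Matching}
\medskip
\begin{tabular}{llll}
\toprule
Source & Algorithm & Ratio & Last step of the proof\\
\midrule
\cite{HSWZ25} & Quadratic & $0.6324$ & calculus and case analysis\\
\cite{HSWZ25} & Quadratic & $0.659$ & exhaustive computer search\\
\cite{PT26} & Harmonic & $0.698$ & maximum flow by computer\\
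Theorem~\ref{thm:main} & Harmonic & $\mathbf{2/3}$ & $x\ge x^2$ on $[0,1]$\\
Theorem~\ref{thm:quadratic} & Quadratic & $\mathbf{0.659}$ & signs of nine quadratics\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further Related Works}

\paragraph{Sources of the Ingredients.}
Neither algorithm is new. The harmonic priorities and their gain-sharing rule are from \cite{PT26}, where the linear score appears in an example. The quadratic priorities and their gain-sharing rule are from \cite{HSWZ25}, and the numerical solutions there guided our choice of functions in Section~\ref{sec:quadratic}. The randomized primal-dual method is due to Devanur, Jain, and Kleinberg \cite{DJK13}. Lemmas~\ref{lem:basic} and~\ref{lem:extra} are standard in the study of Ranking \cite{KVV90}; versions appear in \cite{DJK13,HTWZ19,HSWZ25,PT26}, and we include their proofs. The closest precedent for a certificate is the flow of \cite{PT26}, which is also a single dual object that handles all pairs of curves.

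\paragraph{Random Arrivals.}
Similar optimization problems arise in online bipartite matching with random arrivals. For unweighted graphs, Karande, Mehta, and Tripathi \cite{KMT11} proved the ratio $0.653$, and Mahdian and Yan \cite{MY11} proved $0.696$ by solving linear programs. For vertex-weighted graphs, Huang, Tang, Wu, and Zhang \cite{HTWZ19} introduced the analysis with two curves and derived $0.6534$ analytically. Computation improved this to $0.6629$ \cite{JW21}, $0.686$ \cite{PT25}, and $0.698$ \cite{PT26}.

\section{Preliminary}

\paragraph{Model.}
The algorithm receives finite vertex sets $L$ and $R$ and a weight $w_{uv}\ge0$ for each pair in $L\times R$. The edge set $E\subseteq L\times R$ is fixed in advance and hidden. The algorithm may query any pair of unmatched vertices, and the pair joins its matching exactly when it belongs to $E$. Write $\ALG$ for the weight of the final matching and $\OPT$ for the maximum weight of a matching in $E$. The algorithm is \emph{$F$-competitive} if $\E[\ALG]\ge F\cdot\OPT$ on every instance. Such a guarantee can be averaged over any distribution of $E$, so the Corollary follows from the Main Theorem.

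\paragraph{Randomized Primal-Dual.}
We divide the weight of each matched edge between its endpoints, and call the part $\alpha_v\ge0$ received by $v$ its \emph{gain}. Unmatched vertices gain $0$.

\begin{lemma}[\cite{DJK13}]\label{lem:pd}
If $\E[\alpha_u+\alpha_v]\ge F\cdot w_{uv}$ for every $(u,v)\in E$, then $\E[\ALG]\ge F\cdot\OPT$.
\end{lemma}

\begin{proof}
Sum the hypothesis over an optimal matching. Each vertex appears at most once, and the gains are non-negative with total $\ALG$.
\end{proof}

\section{Perturbed Greedy}

We treat both algorithms at once. Let $\pi(x,y)=\pi(y,x)$ and $\rho(x)$ be positive measurable functions of $x,y\in(0,1]$. We require their \emph{share function} $\sigma(x,y):=\rho(x)\,\pi(x,y)$ to satisfy
\begin{equation}\label{eq:budget}
\sigma(x,y)+\sigma(y,x)\le1 .
\end{equation}
The two cases of interest are
\begin{align*}
&\text{\HR:} & \pi(x,y)&=\frac{xy}{x+y}, & \rho(x)&=\frac1x, & \sigma(x,y)&=\frac{y}{x+y};\\
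&\text{\QR:} & \pi(x,y)&=g(x)g(y), & \rho(x)&=\frac{h(x)}{g(x)}, & \sigma(x,y)&=h(x)g(y).
\end{align*}
Large ranks have high priority here. The rank used in \cite{HSWZ25,PT26} is one minus ours.

\paragraph{Primal Matching.}
Each vertex $v$ draws an independent uniform rank $x_v\in(0,1]$. The \emph{perturbed weight} of a pair is $\hat w(u,v):=\pi(x_u,x_v)\,w_{uv}$. The algorithm scans the pairs from the largest perturbed weight to the smallest, breaking ties by a fixed order. It queries each pair whose endpoints are both unmatched.

\paragraph{Dual Gain Sharing.}
When $(u,v)$ is matched, $u$ receives its \emph{guaranteed gain}
\begin{equation}\label{eq:gain}
\sigma(x_u,x_v)\,w_{uv}=\rho(x_u)\,\hat w(u,v),
\end{equation}
and $v$ receives $\sigma(x_v,x_u)\,w_{uv}$. The rest of $w_{uv}$, which is non-negative by \eqref{eq:budget}, is split equally. By \eqref{eq:gain}, being matched earlier in the scan never lowers a vertex's guaranteed gain.

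\subsection{Lower Bounds for the Dual Variables}\label{sec:gains}

Fix an edge $(u,v)\in E$ with $w_{uv}>0$, and fix the ranks of all other vertices. Write $x=x_u$ and $y=x_v$, and let
\[
\Gamma(x,y):=\frac{\alpha_u+\alpha_v}{w_{uv}} .
\]
Let $p(x)\,w_{uv}$ be the guaranteed gain of $u$ when the algorithm runs with $v$ deleted, or $0$ if $u$ is unmatched in that run. This does not depend on $y$. Likewise, let $q(y)\,w_{uv}$ be the guaranteed gain of $v$ when $u$ is deleted.

\begin{lemma}\label{lem:basic}
For all $x$ and $y$, we have $\Gamma(x,y)\ge p(x)+q(y)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show $\alpha_u\ge p(x)\,w_{uv}$. Scan the edges in two runs side by side: the actual run, and a second run in which $v$ counts as matched from the start. We claim that, at all times, every vertex of $L$ matched in the second run is matched in the first, and every vertex of $R$ matched in the first run is matched in the second.

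This holds initially, and only an edge $(\ell,r)$ taken by exactly one run could break it. If only the first run takes the edge, then $\ell$ was unmatched in both runs, so $r$ was already matched in the second. If only the second run takes it, then $r$ was unmatched in both runs, so $\ell$ was already matched in the first. The claim survives in both cases.

Thus $u$ is matched in the actual run no later than in the second, and \eqref{eq:gain} gives the bound.
\end{proof}

\begin{lemma}\label{lem:extra}
If $p(x)<\sigma(x,y)$ and $q(y)<\sigma(y,x)$, then $\Gamma(x,y)=1$.
\end{lemma}

\begin{proof}
We show that $(u,v)$ is matched. Otherwise, the first matched edge $e$ that touches $u$ or $v$ precedes $(u,v)$ in the scan. By symmetry, say that $e$ touches $u$. No edge at $v$ has been matched up to that point, so the run with $v$ deleted also matches $e$. Then $p(x)\,w_{uv}=\rho(x)\,\hat w(e)\ge\rho(x)\,\hat w(u,v)=\sigma(x,y)\,w_{uv}$, a contradiction.
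\end{proof}

\subsection{Separating the Two Endpoints}

These two lemmas are all that we use about matchings. It remains to bound $\iint\Gamma$ without knowing $p$ and $q$. Double integrals are over $(0,1]^2$.

\begin{definition}[Certificate]
Let $\sigma$ be continuous, and non-decreasing in its second argument. A \emph{certificate} for $\sigma$ is a measurable function $m:(0,1]^2\to[0,1]$ such that, for all $x,y,a\in(0,1]$,
\begin{gather}
m(x,y)+m(y,x)\le1, \label{eq:c1}\\
\int_0^a m(x,t)\dd t+\int_0^1\min\{\sigma(x,a),\,m(t,x)\}\dd t\ \ge\ a\,\bigl(1-\sigma(x,a)\bigr). \label{eq:c2}
\end{gather}
Its \emph{value} is $1-2\iint m$.
\end{definition}

Informally, where $p(x)\ge\sigma(x,y)$, vertex $u$ may turn $v$ down, which loses at most $1-p(x)-q(y)$. We charge this loss to $u$ as though the unknown $q(y)$ were the known number $m(x,y)$, and we charge $v$ for any amount by which $q(y)$ falls short of $m(x,y)$. Each charge then involves only one unknown function.

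\begin{lemma}[Separation]\label{lem:separation}
Suppose that $\sigma$ has a certificate $m$ of value $F$. Let $\Gamma,p,q$ be any non-negative measurable functions such that
\begin{itemize}
\item $\Gamma(x,y)\ge p(x)+q(y)$ everywhere; and
\item $\Gamma(x,y)\ge1$ whenever $p(x)<\sigma(x,y)$ and $q(y)<\sigma(y,x)$.
\end{itemize}
Then $\iint\Gamma\ge F$.
\end{lemma}

\begin{proof}
At a point $(x,y)$, abbreviate $p=p(x)$, $q=q(y)$, $m=m(x,y)$, and $m'=m(y,x)$. Let $I=\mathbf 1[p\ge\sigma(x,y)]$ and $J=\mathbf 1[q\ge\sigma(y,x)]$. We claim that
\begin{equation}\label{eq:pointwise}
\Gamma\ \ge\ 1-m-m'+\underbrace{\min\{p,m'\}-I\,(1-p-m)}_{S}+\underbrace{\min\{q,m\}-J\,(1-q-m')}_{T}.
\end{equation}
Up to symmetry, there are three cases.
\begin{itemize}
\item If $I=J=0$, then $S\le m'$ and $T\le m$, so the right side is at most $1\le\Gamma$.
\item If $I=1$ and $J=0$, then $S\le m+m'-1+p$ and $T\le q$, so it is at most $p+q\le\Gamma$.
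\item If $I=J=1$, it is at most $p+q+(m+m'-1)$, which is at most $\Gamma$ by \eqref{eq:c1}.
\end{itemize}

Next, fix $x$. The set of $y$ with $I=1$ is either empty or an interval $(0,a]$. In the first case, $S\ge0$ for all $y$. In the second case,
\[
\int_0^1S\dd y=\int_0^a m(x,y)\dd y+\int_0^1\min\{p,m(y,x)\}\dd y-a(1-p)\ \ge\ 0
\]
by \eqref{eq:c2} and $p\ge\sigma(x,a)$. Hence $\iint S\ge0$, and symmetrically $\iint T\ge0$. Integrating \eqref{eq:pointwise} finishes the proof.
\end{proof}

The same lemma covers ranks with finitely many values. Given a positive integer $N$, write $\bar x:=\lceil Nx\rceil/N$. The \emph{$N$-step version} of an algorithm uses $\pi(\bar x,\bar y)$ and $\rho(\bar x)$ in place of $\pi(x,y)$ and $\rho(x)$, so its share function is $\sigma(\bar x,\bar y)$.

\begin{lemma}\label{lem:ratio}
If $\sigma$ has a certificate of value $F$, then the algorithm is $F$-competitive. If, moreover, a measurable function $\delta\ge0$ satisfies $\sigma(x,y)-\sigma(\bar x,y)\le\delta(x)$ for all $x,y$, then the $N$-step version is $\bigl(F-2\int_0^1\delta\bigr)$-competitive.
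\end{lemma}

\begin{proof}
Lemmas~\ref{lem:basic}, \ref{lem:extra}, and~\ref{lem:separation} give $\iint\Gamma\ge F$. Average over the other ranks and apply Lemma~\ref{lem:pd}.

For the second claim, take $\Gamma,p,q$ from the $N$-step version. If $p(x)+\delta(x)<\sigma(x,y)$, then $p(x)<\sigma(\bar x,y)\le\sigma(\bar x,\bar y)$, and likewise for $q$. So, by Lemmas~\ref{lem:basic} and~\ref{lem:extra}, the functions $\Gamma(x,y)+\delta(x)+\delta(y)$, $p+\delta$, and $q+\delta$ satisfy the hypotheses of Lemma~\ref{lem:separation} for $\sigma$. We conclude as before.
\end{proof}

\section{Competitive Analysis}

\subsection{Harmonic Ranking: Proof of Main Theorem}\label{sec:harmonic}

\begin{lemma}\label{lem:harmonic}
The function $m(x,y)=(1-y)\cdot\mathbf 1[x+y>1]$ is a certificate of value $\frac23$ for $\sigma(x,y)=\frac{y}{x+y}$.
\end{lemma}

\begin{proof}
The value is $1-2\int_0^1y(1-y)\dd y=\frac23$. Condition \eqref{eq:c1} holds because $2-x-y<1$ when $x+y>1$.

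For \eqref{eq:c2}, let $s=\sigma(x,a)$ and $d=x+a-1$. The right side is $a(1-s)=xs$, the second integral is $x\min\{s,1-x\}$, and
\[
s-(1-x)=\frac{xd}{x+a}.
\]
If $d\le0$, the second integral therefore equals the right side. If $d>0$, it falls short by $x^2d/(x+a)$. The first integral is then $\int_{1-x}^a(1-t)\dd t=d(1+x-a)/2$. It covers the shortfall because
\[
(x+a)(1+x-a)=x+x^2+a(1-a)\ \ge\ 2x^2. \qedhere
\]
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
\HR{} with a linear score is $\frac23$-competitive. Its $2^{11}$-step version runs in polynomial time and is $0.66$-competitive.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:ratio} and~\ref{lem:harmonic}. For the second, observe that
\[
\sigma(x,y)-\sigma(\bar x,y)=\frac{y\,(\bar x-x)}{(x+y)(\bar x+y)}\le\frac{\bar x-x}{\bar x}=:\delta(x).
\]
For $N=2^{11}$, we have $2\int_0^1\delta=\frac1N\sum_{i=1}^N\frac1i\le\frac{12}{2048}<\frac23-0.66$. The algorithm draws $11$ bits per vertex, sorts the pairs, and scans them once.
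\end{proof}

\subsection{Quadratic Ranking}\label{sec:quadratic}

We now turn to the algorithm of \cite{HSWZ25}. Let $G,H,K,C$ be the functions on $[0,27]$ that interpolate the following values linearly.
\[
\begin{array}{c|cccc}
X&0&7&17&27\\ \hline
G&0&7&12&15\\
H&6.4&5&4&3\\
K&2.12&3.16&2.05&0.94\\
C&0&0&10&20
\end{array}
\]
Note that $H$, $K$, and $C$ are affine on all of $[7,27]$. Define
\[
g(x)=\frac{G(27x)}{12},\qquad h(x)=\frac{H(27x)}{8},\qquad m(x,y)=\frac{C(27x)\,K(27y)}{96}.
\]

\begin{lemma}\label{lem:quadratic}
We have $h(x)g(y)+h(y)g(x)\le1$ on $[0,1]^2$, and $m$ is a certificate of value greater than $0.66$ for $\sigma(x,y)=h(x)g(y)$.
\end{lemma}

\begin{proof}
The function $H(X)G(Y)+H(Y)G(X)$ is affine in each variable between breakpoints, so its maximum occurs at a pair of breakpoints. Its values at the ten pairs with $X\le Y$, in lexicographic order, are
\[
0,\quad 44.8,\quad 76.8,\quad 96,\quad 70,\quad 88,\quad 96,\quad 96,\quad 96,\quad 90.
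\]
None exceeds $96$, which proves the first claim. In the same way, $C(X)K(Y)+C(Y)K(X)$ has its maximum on $\{0,7,27\}^2$. That maximum is $63.2$, so \eqref{eq:c1} holds. Since $\int_0^{27}C=200$ and $\int_0^{27}K=59.48$, the value of $m$ is
\[
1-\frac{2\cdot200\cdot59.48}{96\cdot27^2}=1-\frac{23792}{69984}>0.66.
\]

It remains to prove \eqref{eq:c2}. Put $X=27x$, $A=27a$, and $P=H(X)G(A)$. After multiplication by $27\cdot96$, the condition reads
\[
\Phi(X,A):=C(X)\int_0^AK+\underbrace{\int_0^{20}\min\{P,\,tK(X)\}\dd t}_{Q}-A\,(96-P)\ \ge\ 0.
\]
A minimum of affine functions is concave. Hence $\Phi(\cdot,A)$ is concave on $[0,7]$ and on $[7,27]$, and we only need to check $X\in\{0,7,27\}$.

The integral $Q$ equals $20P-P^2/(2K(X))$ if $P\le20K(X)$, and $200K(X)$ otherwise. The first expression is a lower bound in both cases. This gives
\[
\begin{array}{lll}
X=0: & Q\ge128\,G(A)-10\,G(A)^2, & \text{and } Q=424 \text{ if } A\ge7;\\[2pt]
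X=7: & Q\ge100\,G(A)-3.96\,G(A)^2;\\[2pt]
X=27: & Q\ge60\,G(A)-4.8\,G(A)^2, & \text{and } Q=188 \text{ if } A\ge7.
\end{array}
\]
Substitute these into $\Phi$ on each linear piece of $G$, using the constant value of $Q$ where one is listed.
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
& $A=z$ & $A=7+z$ & $A=17+z$\\
& $0\le z\le7$ & $0\le z\le10$ & $0\le z\le10$\\
\midrule
$G(A)=$ & $z$ & $7+0.5z$ & $12+0.3z$\\
$20\int_0^AK\ge$ & $42.4z+1.4z^2$ & $369.6+63.2z-1.11z^2$ & $890.6+41z-1.11z^2$\\
\midrule
$\Phi(0,A)\ge$ & $z(32-3.6z)$ & $65.6-28.8z+3.2z^2$ & $97.6+13.44z+1.92z^2$\\
$\Phi(7,A)\ge$ & $z(4+1.04z)$ & $78.96-21.22z+1.51z^2$ & $17.76-9.012z+1.1436z^2$\\
$\Phi(27,A)\ge$ & $z(6.4-0.4z)$ & $32.6-1.3z+0.39z^2$ & $58.6-3.7z-0.21z^2$\\
\bottomrule
\end{tabular}
\end{center}
All nine lower bounds on $\Phi$ are non-negative on their intervals. In the first column, this is visible from the factors. In the second, all three discriminants are negative. In the third, the top entry has positive coefficients, the middle entry has negative discriminant because $9.012^2<81.22<4\cdot17.76\cdot1.1436$, and the bottom entry decreases to $0.6$ at $z=10$.
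\end{proof}

\begin{theorem}\label{thm:quadratic}
For a suitable pair of step functions, \QR{} is $0.659$-competitive for Oblivious Bipartite Matching.
\end{theorem}

\begin{proof}
We have $g\le1.25$, and the slopes of $h$ have absolute value at most $27\cdot0.2/8=0.675$. So Lemma~\ref{lem:ratio} applies with $\delta(x)=\bar x-x$, for which $2\int_0^1\delta=1/N$. By Lemma~\ref{lem:quadratic}, the version with $N=2^{10}$ steps has ratio at least $0.66-2^{-10}>0.659$.

In the rank convention of \cite{HSWZ25}, this algorithm is given by the step functions $g_N(y)=g(\overline{1-y})$ and $h_N(y)=h(\overline{1-y})$ on $[0,1]$. They meet all the requirements imposed there. Both are right-continuous; $g_N$ is non-increasing and vanishes only at $1$; $h_N$ is non-decreasing and positive; and $h_N(x)g_N(y)+h_N(y)g_N(x)\le1$ by Lemma~\ref{lem:quadratic}.
\end{proof}

\section{Conclusion and Open Questions}

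One pointwise inequality replaces the computer search behind the $0.659$ ratio, and it gives $\frac23$ for an algorithm with no tuned parameters. The best known ratio remains the $0.698$ of \cite{PT26}.

For the linear score, no certificate has value above $\ln2\approx0.693$, because $\Gamma(x,y)=p(x)=\frac1{1+x}$ and $q=0$ satisfy the hypotheses of Lemma~\ref{lem:separation}. We do not know whether some certificate attains $\ln 2$. It is also open whether another score has a closed-form certificate of value $0.698$.

\begin{thebibliography}{HSWZ25}

\bibitem[CHLT25]{CHLT25}
Z.~Chen, Z.~Huang, D.~Li, and Z.~G. Tang.
Prophet secretary and matching: the significance of the largest item.
In \emph{SODA}, pages 1371--1401, 2025.

\bibitem[DF23]{DF23}
M.~Derakhshan and A.~Farhadi.
Beating $(1-1/e)$-approximation for weighted stochastic matching.
In \emph{SODA}, pages 1931--1961, 2023.

\bibitem[DJK13]{DJK13}
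N.~R. Devanur, K.~Jain, and R.~D. Kleinberg.
Randomized primal-dual analysis of RANKING for online bipartite matching.
In \emph{SODA}, pages 101--107, 2013.

\bibitem[GKS19]{GKS19}
B.~Gamlath, S.~Kale, and O.~Svensson.
Beating greedy for stochastic bipartite matching.
In \emph{SODA}, pages 2841--2854, 2019.

\bibitem[HSWZ25]{HSWZ25}
Z.~Huang, E.~Sun, X.~Wu, and J.~Zhao.
Edge-weighted matching in the dark.
In \emph{FOCS}, 2025.

\bibitem[HTWZ19]{HTWZ19}
Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang.
Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals.
\emph{ACM Trans. Algorithms}, 15(3):38:1--38:15, 2019.

\bibitem[JW21]{JW21}
B.~Jin and D.~P. Williamson.
Improved analysis of RANKING for online vertex-weighted bipartite matching in the random order model.
In \emph{WINE}, pages 207--225, 2021.

\bibitem[KMT11]{KMT11}
C.~Karande, A.~Mehta, and P.~Tripathi.
Online bipartite matching with unknown distributions.
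In \emph{STOC}, pages 587--596, 2011.

\bibitem[KVV90]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, pages 352--358, 1990.

\bibitem[MY11]{MY11}
M.~Mahdian and Q.~Yan.
Online bipartite matching with random arrivals: an approach based on strongly factor-revealing LPs.
In \emph{STOC}, pages 597--606, 2011.

\bibitem[PT25]{PT25}
B.~Peng and Z.~G. Tang.
Revisiting Ranking for online bipartite matching with random arrivals: the primal-dual analysis.
In \emph{EC}, 2025. arXiv:2503.04196.

\bibitem[PT26]{PT26}
B.~Peng and Z.~G. Tang.
Harmonic Ranking for edge-weighted oblivious matching.
arXiv:2608.12176, 2026.

\bibitem[TWZ23]{TWZ23}
Z.~G. Tang, X.~Wu, and Y.~Zhang.
Toward a better understanding of randomized greedy matching.
\emph{J. ACM}, 70(6):39:1--39:32, 2023.

\end{thebibliography}

\end{document}
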